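# Indexed Monoidal Categories with Adjoints: Incompleteness for Geometric Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several diagrammatic calculi describe monoidal categories connected by monoidal functors and their adjoints. We prove that no effective calculus is sound and complete for the derived categories of algebraic geometry. Over one fixed finite diagram shape, the valid equations between canonical maps built from $f^*$, $f_*$, $\otimes$ and the projection formula are not recursively enumerable. This holds for smooth projective varieties in characteristic zero, and for finite, affine or all quasi-compact quasi-separated schemes over any field. The proof attaches an equation to each word in a finitely presented group. The equation holds on schemes exactly when the word is trivial in every unitriangular representation.

## 1 Introduction

A *layered monoidal theory*, in the sense of Lobski and Zanasi [16, 17], presents a family of monoidal categories together with monoidal functors between them. In its most expressive form each functor also has a right adjoint, drawn as a boundary facing the other way. The main theorems of [17] show that these diagrams are complete for the class of all models of their axioms. A user of such a calculus would like more, namely that it prove every equation which holds in the examples of interest.

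The classical examples are Grothendieck's. A map of schemes $f$ gives a monoidal functor $f^*$ between derived categories, with a right adjoint $f_*$ satisfying the projection formula. Much of the labour in duality theory consists of checking that two canonical maps built from these operations agree. Fausk, Hu and May [10] and Lipman [15] have called for coherence theorems to do this work. Partial theorems and string diagram calculi are due to Reich [22], Ponto and Shulman [21] and Malkiewich and Ponto [18], and [17] asks whether the diagrams of [21] can be obtained as a layered theory.

We show that no effective list of axioms captures the geometry. There is a finite category $\mathcal B$ with four objects, and a computable sequence of equations $E_n$ over $\mathcal B$, with the following behaviour.

- If the $n$-th Turing machine does not reject the empty input, then $E_n$ holds in every $\mathcal B$-shaped diagram of quasi-compact quasi-separated (qcqs) schemes over any field.
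- If the machine rejects, then $E_n$ fails in a diagram of smooth projective complex varieties.

Thus no algorithm decides which diagrams of canonical maps commute, and every sound effective calculus misses some that do. This remains so if the calculus may use further structure, such as internal homs, $f^!$ or base change.

The proof assigns an equation $E(w)$ to each word $w$ in a finitely presented group $\Gamma$. Table 1 summarises what different semantics see of $w$.

| semantics | $E(w)$ is valid | reference |
|---|---|---|
| all models of the axioms | if $w=1$ in $\Gamma$ | Proposition 3.4 |
| qcqs $\Bbbk$-schemes | iff $w$ dies in all unitriangular representations over $\Bbbk$ | Theorem 7.1 |
| smooth projective varieties, $\operatorname{char}\Bbbk=0$ | iff the same condition holds | Theorem 7.1 |
| finite $\Bbbk$-schemes | iff the same condition holds | Theorem 7.1 |
| finite groupoids | only if $w$ dies in all finite quotients | Proposition 5.3 |

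*Table 1: The equation of a word in each semantics.*

**Structure of the article.** Section 2 fixes the syntax and the models. Section 3 derives a parallel transport from the projection formula and uses it to define $E(w)$. Section 4 proves that this transport is unipotent on schemes, and Section 5 realises every unitriangular representation geometrically. Section 6 constructs the group. The main results are assembled in Section 7.

## 2 Preliminaries

Composition is written in the order of functions. Throughout, $\Bbbk$ is a field, and all operations on sheaves are derived.

### 2.1 Systems and equations

**Definition 2.1 (System).** A *system* over a category $\mathcal B$ is a pseudofunctor $\mathcal C$ from $\mathcal B^{op}$ to symmetric monoidal categories and strong symmetric monoidal functors, such that:

- each $f^*=\mathcal C(f)$ has a right adjoint $f_*$, with unit $\eta$ and counit $\varepsilon$;
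- each *projection map* $N\otimes f_*N'\to f_*(f^*N\otimes N')$, the transpose of $f^*N\otimes\varepsilon_{N'}$, is invertible.

In the terminology of [17], $\mathcal C$ is an indexed monoidal category, the objects of $\mathcal B$ are the layers, and $f_*$ plays the part of the backward boundary. We write $I$ for monoidal units, and suppress the coherence isomorphisms of $\otimes$ and of the functors $f^*$.

**Example 2.2.** A functor from $\mathcal B$ to qcqs schemes gives a system, whose fibres are the derived categories $D_{qc}$ [15, §3.9].

**Example 2.3.** A functor from $\mathcal B$ to finite groupoids gives a system, whose fibres are the categories of finite-dimensional rational representations. The projection formula holds because all objects have duals.

**Definition 2.4 (Equation).** *Types* over $\mathcal B$ are generated from the units $I$ by $\otimes$, $f^*$ and $f_*$. *Terms* are generated by composition, $\otimes$, $f^*$ and $f_*$ from the identities, the coherence isomorphisms and their inverses, $\eta$, $\varepsilon$, and the inverses of the projection maps. An *equation* is a pair of parallel terms.

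An equation is *formal* if it holds in every system. It is *valid* for a class of $\Bbbk$-schemes if it holds in the system of every $\mathcal B$-shaped diagram in that class.

### 2.2 Derived categories

We use two standard facts about qcqs schemes. First, the functors $f_*$, and also global sections, have finite cohomological dimension on $D_{qc}$ [15, §3.9]. Hence all three operations preserve complexes that are bounded above. Second, $D_{qc}$ is generated by one perfect complex, and perfect complexes are compact [6, Theorem 3.1.1].

**Lemma 2.5.** *Let $Z$ be qcqs, and let $(N_p)$ be a family in $D_{qc}(Z)$ such that, for each $n$, all but finitely many $N_p$ lie in $D^{\le -n}$. Then $\bigoplus_p N_p$, with its projections, is the product of the $N_p$.*

*Proof.* Let $P$ be a perfect generator. For each $i$, almost all the groups $\operatorname{Hom}(P[i],N_p)=H^{-i}(Z,P^\vee\otimes N_p)$ vanish. Since $P$ is compact, each functor $\operatorname{Hom}(P[i],-)$ inverts the map $\bigoplus N_p\to\prod N_p$. ∎

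## 3 Transport

Fix a finite presentation $\Gamma=\langle\Sigma\mid\mathcal R\rangle$, with $\Sigma$ and the relators non-empty. A *word* is an element of the free group on $\Sigma$.

### 3.1 The shape of a presentation

Our graphs are directed, and a map of graphs may collapse an edge to a vertex. A *path* is an arrow in the free groupoid on a graph. Consider four graphs:

- $\mathbf 1$ is a single vertex;
- $J$ is a single edge, from $u$ to $v$;
- $X$ has one vertex $e$, and a loop for each $a\in\Sigma$;
- $Y$ is a copy of $X$, with vertex $o$, to which we attach at $o$ a cycle $\ell_r$ for each $r\in\mathcal R$. The edges of $\ell_r$ are oriented and labelled so as to spell $r$.

There are two maps $g,h:Y\to X$ that are the identity on the copy of $X$. The map $g$ collapses the cycles $\ell_r$, and $h$ sends each edge to its label. Thus $g\ell_r=1$ and $h\ell_r=r$. This pair of maps is modelled on Mihailova's fibre product [19].

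**Definition 3.1.** The finite category $\mathcal B_\Gamma$ has objects $\mathbf 1,J,X,Y$. Its arrows are the identities, the constant maps, all maps out of $J$, and $g$ and $h$.

We identify vertices with arrows from $\mathbf 1$, and edges with non-constant arrows from $J$. Every arrow to $\mathbf 1$ is denoted by $\pi$.

Explicitly, a $\mathcal B_\Gamma$-shaped diagram of schemes consists of a scheme $Z$ and three $Z$-schemes $\mathsf J,\mathsf X,\mathsf Y$. It comes with a section for each vertex, a $Z$-map out of $\mathsf J$ with the correct endpoints for each edge, and $Z$-maps $g,h:\mathsf Y\to\mathsf X$ compatible with these data.

### 3.2 Transport along paths

Let $\mathcal C$ be any system over $\mathcal B_\Gamma$. For a vertex $y$ and an object $V\in\mathcal C(\mathbf 1)$, the projection formula gives $\pi^*V\otimes y_*I\cong y_*V$. Hence there is a bijection

$$\operatorname{Hom}(N,\pi^*V\otimes y_*I)\cong\operatorname{Hom}(y^*N,V),\qquad \psi\mapsto(V\otimes\varepsilon)\circ y^*\psi. \tag{1}$$

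For $N\in\mathcal C(J)$, let $\chi_N$ be the composite of a projection map and an inverse projection map

$$N\otimes v_*I\xrightarrow{\ \sim\ }v_*v^*N\xrightarrow{\ \sim\ }\pi^*v^*N\otimes v_*I.$$

It corresponds to $v^*N\otimes\varepsilon$ under (1). Put $A=u^*v_*I$. Applying $u^*$ gives a natural isomorphism

$$\tau_N:u^*N\otimes A\xrightarrow{\ \sim\ }v^*N\otimes A.$$

When $N=\pi^*V$ the two projection maps coincide, so $\tau_{\pi^*V}=\mathrm{id}$.

For an edge $\alpha$ of one of our graphs and an object $N$ over that graph, put $\tau^\alpha_N=\tau_{\alpha^*N}$. By composing and inverting, we obtain $\tau^\beta_N:y^*N\otimes A\to y'^*N\otimes A$ for every path $\beta$ from $y$ to $y'$.

**Lemma 3.2.**

1. *The map $\tau^\beta_N$ is natural in $N$ and functorial in $\beta$.*
2. *We have $\tau^{f\beta}_N=\tau^\beta_{f^*N}$ for every arrow $f$.*
3. *Let $a\in\Sigma$, $\mathcal E\in\mathcal C(X)$ and $F=e^*\mathcal E$. If $\varphi:\pi^*F\to a^*\mathcal E$ satisfies $u^*\varphi=\mathrm{id}$, then $\tau^a_{\mathcal E}=v^*\varphi\otimes A$.*

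*Proof.* Part 1 holds by construction. Part 2 need only be checked on an edge. There it is the definition, unless $f$ collapses the edge, in which case it says that $\tau_{\pi^*V}=\mathrm{id}$. Part 3 is naturality of $\tau$ with respect to $\varphi$. ∎

### 3.3 The equation of a word

Put $M=h_*g^*e_*I\in\mathcal C(X)$, and let $c:h^*M\to g^*e_*I$ be the counit. Define

$$\kappa:\ e^*M=o^*h^*M\xrightarrow{\ o^*c\ }o^*g^*e_*I=e^*e_*I\xrightarrow{\ \varepsilon\ }I.$$

**Definition 3.3.** For a word $w$, the equation $E(w)$ between terms $e^*M\otimes A\to A$ is

$$(\kappa\otimes A)\circ\tau^w_M=\kappa\otimes A.$$

**Proposition 3.4.** *If $w=1$ in $\Gamma$, then in every system*

$$(o^*c\otimes A)\circ\tau^w_M=o^*c\otimes A. \tag{2}$$

*In particular, $E(w)$ is formal.*

*Proof.* Write $w$ as a product of conjugates of relators and their inverses. Replacing each relator $r$ by $\ell_r$ gives a loop $\beta$ at $o$ with $h\beta=w$ and $g\beta=1$. By Lemma 3.2, $\tau^\beta_{h^*M}=\tau^w_M$ and $\tau^\beta_{g^*e_*I}=\mathrm{id}$. Now (2) is naturality of $\tau^\beta$ with respect to $c$. ∎

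The next lemma is our means of refuting $E(w)$.

**Lemma 3.5.** *Let $\mathcal E,\mathcal E'\in\mathcal C(X)$ satisfy $e^*\mathcal E=e^*\mathcal E'=F$, and let $\Theta:h^*\mathcal E\to g^*\mathcal E'$ satisfy $o^*\Theta=\mathrm{id}$. If $E(w)$ holds in $\mathcal C$, then*

$$(\lambda\otimes A)\circ\tau^w_{\mathcal E}=\lambda\otimes A\qquad\text{for every }\lambda:F\to I.$$

*Proof.* Let $\lambda':\mathcal E'\to e_*I$ be the transpose of $\lambda$, and let $\mu:\mathcal E\to M$ be the transpose of $g^*\lambda'\circ\Theta$. Then

$$\kappa\circ e^*\mu=\varepsilon\circ o^*(g^*\lambda'\circ\Theta)=\lambda.$$

Precompose $E(w)$ with $e^*\mu\otimes A$ and use naturality of $\tau^w$. ∎

## 4 Unipotence of transport on schemes

Call a word $w$ *invisible over $\Bbbk$* if $\rho(w)=1$ for every homomorphism $\rho$ from $\Gamma$ to a group of upper unitriangular matrices over $\Bbbk$. We show that $E(w)$ then holds on schemes, even if $w\ne1$ in $\Gamma$. The reason is that transport extends to an action of formal power series.

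Let $\Lambda=\Bbbk\langle\langle x_a:a\in\Sigma\rangle\rangle$ be the algebra of non-commutative power series. We regard words as units of $\Lambda$ through the Magnus map $a\mapsto1+x_a$. The letter $p$ ranges over monomials, and $|p|$ is the degree.

**Lemma 4.1.** *If $w$ is invisible over $\Bbbk$, then $w-1=\sum_p p\,f_p$ for some series $f_p$ in the right ideal $\sum_{r\in\mathcal R}(r-1)\Lambda$.*

*Proof.* Let $\mathfrak m$ be the ideal of series without constant term, and let $\mathfrak r$ be the two-sided ideal generated by the elements $r-1$. Left multiplication by $\Gamma$ on the finite-dimensional algebra $\Lambda/(\mathfrak r+\mathfrak m^n)$ is unitriangular in a basis adapted to the powers of $\mathfrak m$. Hence $w-1\in\mathfrak r+\mathfrak m^n$ for all $n$.

The equation $w-1=\sum_{p,r}p(r-1)f_{p,r}$ is a linear system in the coefficients of the $f_{p,r}$, and each of its equations involves finitely many unknowns. We have just shown that every finite subsystem is solvable. Over a field, the whole system is then solvable. ∎

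For the rest of the section, fix a $\mathcal B_\Gamma$-shaped diagram of qcqs $\Bbbk$-schemes. For $N\in\mathcal C(Y)$ write $N_o=o^*N$. We regard each $a\in\Sigma$ as a loop of $Y$, so that $au=av=o$. The counit $o^*o_*I\to I$ is split by $o^*\eta$, which gives a decomposition $o^*o_*I=I\oplus H$.

**Lemma 4.2.** *The object $H$ lies in $D^{\le-1}$. There are a natural map $\nu:N_o\to N_o\otimes H$ and maps $m_a:H\otimes A\to A$, the latter independent of $N$, such that*

$$\tau^a_N-\mathrm{id}=(N_o\otimes m_a)\circ(\nu\otimes A).$$

*Proof.* Being a section, $o$ is a closed immersion into an open subscheme of $\mathsf Y$, and $o^*o_*I$ may be computed in that subscheme. So $o^*o_*I$ lies in $D^{\le0}$, and the counit is an isomorphism on cohomology sheaves in degree $0$. This proves the first claim.

Let $\psi:N\to\pi^*N_o\otimes o_*I$ correspond to the identity under (1). Let $b_a:a^*o_*I\otimes v_*I\to v_*I$ be the transpose of $\varepsilon\otimes\varepsilon$. The composite $(\mathrm{id}\otimes b_a)\circ(a^*\psi\otimes v_*I)$ corresponds under (1) to $N_o\otimes\varepsilon$, so it equals $\chi_{a^*N}$. Applying $u^*$ gives

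$$\tau^a_N=(N_o\otimes u^*b_a)\circ(o^*\psi\otimes A).$$

The component of $o^*\psi$ in $N_o\otimes I$ is the identity, by the choice of $\psi$. The restriction of $u^*b_a$ to $I\otimes A$ is the identity, because $b_a\circ(a^*\eta\otimes v_*I)$ has transpose $\varepsilon$. Take $\nu$ and $m_a$ to be the components involving $H$. ∎

Define $\nu^n:N_o\to N_o\otimes H^{\otimes n}$ and $m_p:H^{\otimes|p|}\otimes A\to A$ by the recursions

$$\nu^0=\mathrm{id},\quad\nu^{n+1}=(\nu\otimes H^{\otimes n})\circ\nu^n,\qquad m_1=\mathrm{id},\quad m_{x_ap}=m_a\circ(H\otimes m_p).$$

Note that $\nu^{i+j}=(\nu^i\otimes H^{\otimes j})\circ\nu^j$. Since $H^{\otimes n}\in D^{\le-n}$, Lemma 2.5 shows that all the direct sums below are also products.

**Lemma 4.3.** *Let $N\in\mathcal C(Y)$ be bounded above. There is an algebra homomorphism $\Lambda\to\operatorname{End}(N_o\otimes A)$, written $f\mapsto f_N$, with $(1+x_a)_N=\tau^a_N$. Moreover, for any family of series $(f_p)$, the map $(\sum_p pf_p)_N$ is the composite*

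$$N_o\otimes A\xrightarrow{\ \langle(\nu^{|p|}\otimes A)\circ(f_p)_N\rangle_p\ }\bigoplus_pN_o\otimes H^{\otimes|p|}\otimes A\xrightarrow{\ [N_o\otimes m_p]_p\ }N_o\otimes A. \tag{3}$$

*Proof.* Let $T=\bigoplus_{n\ge0}H^{\otimes n}$, and let $\Omega:N_o\to N_o\otimes T$ have components $\nu^n$. For $f=\sum_pk_pp$ with $k_p\in\Bbbk$, let $\mu_f:T\otimes A\to A$ be given on the $n$-th summand by $\sum_{|p|=n}k_pm_p$. Put

$$f_N=(N_o\otimes\mu_f)\circ(\Omega\otimes A).$$

This is linear in $f$, and it satisfies $1_N=\mathrm{id}$ and $(x_a)_N=\tau^a_N-\mathrm{id}$.

Let $\sigma_i:T\to H^{\otimes i}\otimes T$ be the projection onto the summands of degree at least $i$. Comparing components gives $(\nu^i\otimes T)\circ\Omega=(N_o\otimes\sigma_i)\circ\Omega$. Therefore

$$(\nu^{|p|}\otimes A)\circ(f_p)_N=(N_o\otimes d_p)\circ(\Omega\otimes A),\qquad d_p=(H^{\otimes|p|}\otimes\mu_{f_p})\circ(\sigma_{|p|}\otimes A).$$

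On each summand of $T\otimes A$ only finitely many $d_p$ are non-zero. Thus they assemble into a map $d:T\otimes A\to\bigoplus_pH^{\otimes|p|}\otimes A$, and the first arrow of (3) is $(N_o\otimes d)\circ(\Omega\otimes A)$. Since $m_{pq}=m_p\circ(H^{\otimes|p|}\otimes m_q)$, we have $[m_p]_p\circ d=\mu_{\sum pf_p}$ on each summand. This proves (3).

Finally, let $f=\sum k_pp$ and $f'\in\Lambda$. Applying (3) to the two families $(k_pf')$ and $(k_p)$ gives $(ff')_N=f_N\circ f'_N$. ∎

**Theorem 4.4.** *If $w$ is invisible over $\Bbbk$, then $E(w)$ is valid for all qcqs $\Bbbk$-schemes.*

*Proof.* The objects $N=h^*M$ and $N'=g^*e_*I$ are bounded above. Put $\bar c=o^*c\otimes A$. For every word $\gamma$ we have $\gamma_N=\tau^\gamma_N=\tau^\gamma_M$. So (2) gives $\bar c\circ(r-1)_N=0$ for each relator $r$.

Write $w-1=\sum pf_p$ as in Lemma 4.1. Then $\bar c\circ(f_p)_N=0$ for all $p$. By (3) and naturality of $\nu$, the map $\bar c\circ(w-1)_N$ factors through the map

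$$N_o\otimes A\longrightarrow\bigoplus_pN'_o\otimes H^{\otimes|p|}\otimes A$$

with components $(\nu^{|p|}\otimes A)\circ\bar c\circ(f_p)_N=0$. Its target is a product, so this map is zero. Hence $\bar c\circ\tau^w_M=\bar c$, which implies $E(w)$. ∎

## 5 Countermodels

Let $\rho:\Gamma\to G$ be a homomorphism. The maps $\rho g$ and $\rho h$ agree on the loops of $Y$ at $o$. So for each vertex $y$ of $Y$ we may define $\theta_y=\rho(g\beta)\rho(h\beta)^{-1}$, where $\beta$ is any path from $o$ to $y$. Then

$$\theta_o=1,\qquad\theta_{y'}=\rho(g\alpha)\,\theta_y\,\rho(h\alpha)^{-1}\quad\text{for each edge }\alpha:y\to y'. \tag{4}$$

Suppose that $w$ is not invisible over $\Bbbk$, and choose a unitriangular $\rho$ with $\rho(w)\neq1$. Take a non-zero entry $(i,j)$ of $\rho(w)-1$ with $j-i$ least, and pass to the diagonal block with indices $i,\dots,j$. In Subsections 5.1 and 5.2 we may therefore assume that $G$ is the unitriangular group with indices $0,\dots,m$, and that the only non-zero entry of $\rho(w)-1$ is in position $(0,m)$.

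### 5.1 Smooth projective varieties

**Theorem 5.1.** *If $w$ is not invisible over $\Bbbk$, then $E(w)$ fails in a diagram of smooth quasi-projective $\Bbbk$-varieties. In characteristic zero these can be taken to be projective.*

*Proof.* **Step 1: the interval.** Let $Z=(\mathbb P^1\times\mathbb P^1)^m$. On the $i$-th factor, let $L_i=\mathcal O(1,0)$, with a non-zero section $z_i$. Let $V_i=\mathcal O(0,1)^{\oplus2}$, with the nowhere vanishing section $\omega_i$ given by the homogeneous coordinates. Put

$$F=\bigoplus_{j=0}^mF_j,\qquad F_j=(L_1\otimes\dots\otimes L_j)^{-1}.$$

The group $G$ acts on $F$: a matrix $U$ acts by $\widetilde U=(U_{ij}\,z_{i+1}\cdots z_j)_{i\le j}$.

Let $\mathsf J$ be the total space of $\bigoplus_iL_i\otimes V_i$, with tautological sections $t_i$. Let $u$ be the zero section, and let $v$ be the section $t_i=z_i\omega_i$. Then $A$ is the Koszul complex of $(z_i\omega_i)_i$. The complex $F_m^{-1}\otimes A$ is the external tensor product of $m$ copies of

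$$\mathcal O(-1,-2)\to\mathcal O(0,-1)^{\oplus2}\to\mathcal O(1,0),$$

whose last term is in degree $0$. The first two terms have no cohomology. By the Künneth formula, $H^0(Z,F_m^{-1})\to H^0(Z,F_m^{-1}\otimes A)$ is an isomorphism. The image of $z_1\cdots z_m$ is therefore non-zero, and so

$$z_1\cdots z_m\otimes A:\ F_m\otimes A\to A\quad\text{is non-zero.} \tag{5}$$

**Step 2: the varieties $\mathsf X$ and $\mathsf Y$.** Put $V=\bigotimes V_i$ and $\omega=\bigotimes\omega_i$. Let $\mathsf S_0$ be the $Z$-scheme of upper triangular maps $F\to F\otimes V$ whose diagonal entries are $\omega$. Let $\mathsf S$ be the product over $Z$ of $\mathsf S_0$ and the total space of $\bigoplus_i(L_i\otimes V_i)^{\otimes2}$. The second factor is needed only in Step 3.

The $Z$-group $\mathsf G$ of upper unitriangular automorphisms of $F$ acts on $\mathsf S_0$ by precomposition, and trivially on the second factor. Locally on $Z$ there is a retraction $\xi:V\to\mathcal O$ of $\omega$, and then $\mathsf S_0\cong\{s:\xi s=1\}\times_Z\mathsf G$ equivariantly. Hence the quotients

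$$\mathsf X=\mathsf S/\mathsf G,\qquad\mathsf Y=(\mathsf S\times_Z\mathsf S)/\mathsf G$$

exist, and are affine spaces locally over $Z$. In particular they are smooth quasi-projective varieties. Let $g[s,s']=[s]$ and $h[s,s']=[s']$.

Let $\mathcal E\subset\pi^*(F\otimes V)$ be the subbundle on $\mathsf X$ whose fibre at $[s]$ is the image of $s$. The formula $s\circ s'^{-1}$ defines an isomorphism $\Theta:h^*\mathcal E\to g^*\mathcal E$.

For $a\in\Sigma$, define $\varphi_a:\mathsf J\to\mathsf S$ as follows. Its first component is the matrix with entries

$$\rho(a)_{ij}\ \omega_1\otimes\dots\otimes\omega_i\otimes t_{i+1}\otimes\dots\otimes t_j\otimes\omega_{j+1}\otimes\dots\otimes\omega_m .$$

Its second component is $(t_i\otimes(t_i-z_i\omega_i))_i$. Let $s_0$ be the section of $\mathsf S$ given by the diagonal matrix $\omega$ and the zero vector. Then

$$\varphi_au=s_0,\qquad\varphi_av=s_0\,\widetilde{\rho(a)}.$$

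For a collapsed edge we take $\varphi$ to be $s_0\pi$.

In $\mathsf X$, interpret $e$ as $[s_0]$ and $a$ as $[\varphi_a]$. In $\mathsf Y$, interpret a vertex $y$ as $[s_0\widetilde\theta_y,s_0]$, and an edge $\alpha$ starting at $y$ as $[\varphi_{g\alpha}\widetilde\theta_y,\varphi_{h\alpha}]$. By (4) the endpoints match, so we have a $\mathcal B_\Gamma$-shaped diagram.

The section $s_0$ identifies $e^*\mathcal E$ with $F$, and $o^*\Theta=\mathrm{id}$. Lemma 3.2(3) gives $\tau^a_{\mathcal E}=\widetilde{\rho(a)}\otimes A$, and hence $\tau^w_{\mathcal E}=\widetilde{\rho(w)}\otimes A$. Let $\lambda:F\to F_0=I$ be the projection. On $F_m$, the map $\lambda\widetilde{\rho(w)}-\lambda$ is a non-zero scalar multiple of $z_1\cdots z_m$. By (5) and Lemma 3.5, $E(w)$ fails.

**Step 3: making $h$ finite.** The second component of $\varphi_a$ is a finite map, since each local coordinate of $t_i$ satisfies a monic quadratic equation over it. So $h\alpha:\mathsf J\to\mathsf X$ is finite for every edge $\alpha$ of $Y$.

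Cover $Z$ by finitely many affine opens, each the non-vanishing locus of a section of an ample line bundle. Over one such open, choose finitely many algebra generators of $\mathcal O(\mathsf Y)$. The image of each generator in the finite $\mathcal O(\mathsf X)$-algebra $\prod_\alpha\mathcal O(\mathsf J)$ is a root of a monic polynomial. Evaluating this polynomial at the generator itself gives a function that vanishes on all the edges. Clearly $\mathcal O(\mathsf Y)$ is integral over the ring generated by $\mathcal O(\mathsf X)$ and these functions.

After multiplication by a power of the ample section, each such function extends to a section on $\mathsf Y$ of a line bundle pulled back from $Z$. It still vanishes on the edges, as $\mathsf J$ is integral. Collecting these sections, we obtain a vector bundle $\mathsf W$ over $Z$ and a $Z$-map $P:\mathsf Y\to\mathsf W$, zero on all edges, such that $(h,P):\mathsf Y\to\mathsf X\times_Z\mathsf W$ is finite.

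Replace $\mathsf X$ by $\mathsf X\times_Z\mathsf W$, $h$ by $(h,P)$, and $g,e,a$ by $(g,0),(e,0),(a,0)$. Replace $\mathcal E$ by its pullback. The conclusions of Step 2 are unaffected.

**Step 4: compactifying.** Let $\operatorname{char}\Bbbk=0$. By Hironaka [11], a smooth quasi-projective variety with finitely many maps to projective varieties has a smooth projective compactification, with divisorial boundary, to which the maps extend. Choose in turn:

- $\bar{\mathsf X}$, with boundary $\partial$, to which $\pi$ and the map from $\mathsf X$ to a relative Grassmannian classifying $\mathcal E$ extend;
- $\bar{\mathsf Y}$, to which $g,h:\mathsf Y\to\bar{\mathsf X}$ extend;
- $\bar{\mathsf J}$, with boundary $\partial'$, to which all the edges extend.

The relations of $\mathcal B_\Gamma$ hold on dense open sets, and so they hold everywhere. The object $A$ is unchanged, since $u$ and $v$ land in the open set $\mathsf J$. The bundle $\mathcal E$ extends to a vector bundle $\bar{\mathcal E}$.

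Since $h:\mathsf Y\to\mathsf X$ is proper, the preimage of $\mathsf X$ under the extended $h$ is exactly $\mathsf Y$. So $\Theta$ extends to a map $h^*\mathcal E_1\to g^*\bar{\mathcal E}$, where $\mathcal E_1=\bar{\mathcal E}(-n\partial)$ and $n$ is large.

Likewise $\varphi_a$ extends to a map $\pi^*F(-n'\partial')\to a^*\mathcal E_1$. Naturality of $\tau$, for this map and for the inclusion $\pi^*F(-n'\partial')\to\pi^*F$, gives $\tau^a_{\mathcal E_1}=\widetilde{\rho(a)}\otimes A$. Lemma 3.5 and (5) again refute $E(w)$. ∎

### 5.2 Finite schemes

On affine schemes, nilpotents can replace the global cohomology used above.

**Theorem 5.2.** *If $w$ is not invisible over $\Bbbk$, then $E(w)$ fails in a diagram of finite $\Bbbk$-schemes.*

*Proof.* Let

$$R=\Bbbk[z_1,\dots,z_m]/(z_i^2),\qquad S=R[t_1,\dots,t_m]/(t_i^3),$$

and consider the evaluations $S\to R$ at $t=0$ and at $t=z$. For a graph $W$, an element of the ring $\mathcal O(W)$ assigns an element of $R$ to each vertex and an element of $S$ to each edge. The latter must evaluate at $0$ and at $z$ to the values at the source and the target. Graph maps act by pullback, a collapsed edge receiving the constant given by its vertex. Then $W\mapsto\operatorname{Spec}\mathcal O(W)$ is a diagram of finite schemes, with $\mathcal O(\mathbf 1)=R$ and $\mathcal O(J)=S$.

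Let $F_j$ be the Koszul complex over $R$ on generators $\xi_1,\dots,\xi_j$ with $d\xi_i=z_i$, and let $F=\bigoplus_{j=0}^mF_j$. For $i\le j$, let $\mathrm{pr}_{ij}:F_j\to F_i$ be the graded map setting $\xi_{i+1},\dots,\xi_j$ to zero. The formula

$$\varphi(U)=(U_{ij}\,t_{i+1}\cdots t_j\,\mathrm{pr}_{ij})_{i\le j}$$

defines an action of $G$ on the graded module $S\otimes_RF$. At $t=0$ the action is trivial. At $t=z$ it is an action by chain maps $\widetilde U$, because $z_l^2=0$. Put $\varphi_a=\varphi(\rho(a))$, and put $\varphi=1$ on collapsed edges.

Let $\mathcal E$ be the free graded module $\mathcal O(X)\otimes_RF$, with differential $d$ at the vertex and $\varphi_ad\varphi_a^{-1}$ on the edge $a$. The latter evaluates to $d$ at both ends, so $\mathcal E$ is a well-defined complex. As $\varphi_a:\pi^*F\to a^*\mathcal E$ is a chain map, $\tau^a_{\mathcal E}=\widetilde{\rho(a)}\otimes A$.

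Define $\Theta:h^*\mathcal E\to g^*\mathcal E$ to be $\widetilde\theta_y$ at a vertex $y$, and $\varphi_{g\alpha}\widetilde\theta_y\varphi_{h\alpha}^{-1}$ on an edge $\alpha$ starting at $y$. These are chain maps, and they match by (4). Apply Lemma 3.5 to the projection $\lambda:F\to F_0=R$. It remains to show that $\zeta\otimes A\ne0$, where $\zeta=z_1\cdots z_m\,\mathrm{pr}_{0m}:F_m\to R$.

We compute $A=R\otimes_SR$ using the tensor product of the periodic resolutions with differentials $t_i,t_i^2,t_i,\dots$. At $t=z$ these become $z_i,0,z_i,\dots$. So $A$ has as a direct summand the Koszul complex $K$ on generators $\xi'_1,\dots,\xi'_m$ with $d\xi'_i=z_i$. The map $\zeta\otimes K$ sends the cycle $\prod_i(\xi'_i-\xi_i)$ to $z_1\cdots z_m\,\xi'_1\cdots\xi'_m$. This is a non-zero element in the lowest degree of $K$, where there are no boundaries. ∎

### 5.3 Finite groupoids

**Proposition 5.3.** *If $\rho(w)\neq1$ for a homomorphism $\rho$ from $\Gamma$ to a finite group $G$, then $E(w)$ fails in a diagram of finite groupoids.*

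*Proof.* Interpret $\mathbf 1$ as a point, $J$ as the indiscrete groupoid on $\{u,v\}$, and $X$ as the group $G$, with the edge $a$ given by $\rho(a)$. Interpret $Y$ as the groupoid on its vertices whose arrows $y\to y'$ are the pairs $(\gamma,\delta)\in G^2$ with $\theta_{y'}=\gamma\theta_y\delta^{-1}$. The maps $g$ and $h$ are the projections, and an edge $\alpha$ is sent to $(\rho(g\alpha),\rho(h\alpha))$.

Then $A\cong\mathbb Q$. For the regular representation $\mathcal E$, Lemma 3.2(3) gives $\tau^w_{\mathcal E}=\rho(w)\otimes A$. The elements $\theta_y$ define a map $\Theta:h^*\mathcal E\to g^*\mathcal E$. Apply Lemma 3.5 to a functional that is not fixed by $\rho(w)$. ∎

## 6 Simulating a machine

We need a group in which invisibility encodes non-termination. Results of this kind go back to Slobodskoi [23] for finite quotients and to Kharlampovich [13] for finite nilpotent quotients; see also [14]. We follow their method of recording counters by iterated commutators, and give a proof because we need a form that works over all fields at once.

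We say that $n$ is *accepted* or *rejected* if the $n$-th Turing machine accepts or rejects the empty input.

**Proposition 6.1.** *There are a finitely presented group $\Gamma$ and a computable sequence of words $w_n$ such that:*

1. *if $n$ is accepted, then $w_n=1$ in $\Gamma$;*
2. *if $n$ is not rejected, then $w_n$ dies in every nilpotent quotient of $\Gamma$;*
3. *if $n$ is rejected, then there is a unitriangular representation of $\Gamma$ over $\mathbb Z$ in which $w_n$ has an off-diagonal entry equal to $1$.*

*Proof.* **The machine.** By Minsky [20], there is a counter machine with initial state $0$ and halting states $\mathrm{acc}$ and $\mathrm{rej}$ that simulates the $n$-th Turing machine when started with counters $(n,0,\dots,0)$. Give the counters distinct primes, the first being $2$. Let $D$ be their product, and let $P>D$ be a further prime.

Encode a configuration as $(i,N)$, where $i$ is the state, the counters are the exponents of their primes in $N$, and the exponent of $P$ counts the steps. For a non-halting state $i$ and a residue $0\le j<D$, a step has the form

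$$(i,N)\mapsto(i',cN)\qquad\text{for }N\equiv j\pmod D.$$

Here $i'$ and the rational number $c>1$ depend only on $(i,j)$, and both $cD$ and $cj$ are integers.

Let $V$ be the free $\mathbb Z[x]$-module with a basis element $q_i$ for each state and $q_{i,j}$ for each such pair $(i,j)$. Define a $\mathbb Z[x]$-linear operator $y$ by $yq_i=x^Dq_i$ and $yq_{i,j}=x^{cD}q_{i,j}$. Define the *successor* of a monomial by

$$x^{Dk+j}q_i\ \mapsto\ x^{cDk}q_{i,j},\qquad x^kq_{i,j}\ \mapsto\ x^{k+cj}q_{i'}.$$

Monomials of halting states have no successor. Two successor steps perform one step of the machine, and the run on $n$ starts at $v_n=x^{2^n}q_0$.

Let $V_1$ be the $\mathbb Z[y]$-span of the elements $x^jq_i-q_{i,j}$. Let $V_2$ be the $\mathbb Z[x]$-span of the elements $q_{i,j}-x^{cj}q_{i'}$ and $q_{\mathrm{acc}}$. As an abelian group, $V_1+V_2$ is generated by the monomials $x^kq_{\mathrm{acc}}$ and the differences between monomials and their successors.

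**The group.** Let $\Gamma_0$ be generated by the basis elements $q$ and three commuting letters $s,s',t$. Write $q^{(k)}=s^kqs^{-k}$, and impose the relations

$$[q,q'^{(k)}]=1\quad(|k|\le2),\qquad s'qs'^{-1}=q^{(0)}(q^{(1)})^{-1}q^{(2)}$$

for all basis elements $q,q'$. By Baumslag's argument [4], all the $q^{(k)}$ commute. Indeed, call $k$ good if $[q,q'^{(k)}]=1$ for all $q,q'$, and suppose that $k-2,\dots,k+1$ are good. Conjugating $[q,q'^{(k)}]=1$ by $s'$ gives two commuting products of three factors. Each factor of one commutes with each factor of the other, except possibly for the pair $q^{(0)},q'^{(k+2)}$. Hence this pair commutes too. So all $k\ge0$ are good, and by symmetry all $k$ are.

We obtain a homomorphism $V\to\Gamma_0$, written $v\mapsto\hat v$, which sends $(1+x)^kq$ to $q^{(k)}$. Complete the presentation of $\Gamma_0$ with the relations $tqt^{-1}=\widehat{(1+y)q}$. With the convention $[\gamma,\delta]=\gamma\delta\gamma^{-1}\delta^{-1}$, we then have

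$$\widehat{xv}=[s,\hat v],\qquad\widehat{yv}=[t,\hat v]\qquad(v\in V). \tag{6}$$

Let $K_1$ be the subgroup generated by $t$ and the images of the finitely many listed generators of $V_1$. Let $K_2$ be generated by $s$ and the images of those of $V_2$. By (6), $\hat V_1\subseteq K_1$ and $\hat V_2\subseteq K_2$.

Form $\Gamma$ by adjoining to $\Gamma_0$ two commuting letters $b_1,b_2$, where $b_1$ commutes with $K_1$ and $b_2$ commutes with $K_2$. This group is finitely presented. Put

$$w_n=[\,b_1,\ \hat v_nb_2\hat v_n^{-1}\,].$$

**Parts 1 and 2.** Suppose that $\hat v_n=k_1k_2$ in some quotient of $\Gamma$, with $k_1\in K_1$ and $k_2\in K_2$. Then $w_n=k_1[b_1,b_2]k_1^{-1}=1$ in that quotient. If $n$ is accepted, then $v_n\in V_1+V_2$, so this applies to $\Gamma$ itself. If the run is infinite, then $v_n\in V_1+x^LV+V_2$ for every $L$, because $c>1$. By (6), the image of $x^LV$ in a given nilpotent quotient is trivial for large $L$, so the observation applies to that quotient.

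**Part 3.** Let the run end at $x^{N}q_{\mathrm{rej}}$. Define an additive map $\lambda:V\to\mathbb Z$ to be $1$ on the monomials whose sequence of successors ends there, and $0$ on the others. Such monomials have exponent at most $N$, since $c>1$. So $\lambda$ factors through $\bar V=V/x^{N+1}V$. It vanishes on $V_1+V_2$, and $\lambda(v_n)=1$.

The group $\Gamma_0$ maps to $Q=\bar V\rtimes\mathbb Z^3$, where $s,s',t$ act by the commuting unipotent operators $1+x$, $1+x+x^2$ and $1+y$. Define

$$\phi:Q\to\mathbb Z,\qquad\phi(t^\alpha\,v\,s^\beta s'^\gamma)=\lambda(v).$$

The image of $V_1$ in $\bar V$ is stable under $t^{\pm1}$, and that of $V_2$ under $s^{\pm1}$ and $s'^{\pm1}$. Hence $\phi$ is invariant under $K_1$ on the left and under $K_2$ on the right. Also $\phi(1)=0$ and $\phi(v_n)=1$.

Let $W$ be the $\mathbb Z$-span of the right translates of $\phi$. The function $\phi$ is the restriction of a regular function on the unipotent algebraic group $(\bar V\otimes\mathbb Q)\rtimes\mathbb Q^3$. So $W\otimes\mathbb Q$ is a finite-dimensional unitriangular representation of $Q$. Evaluation at finitely many points embeds $W$ in some $\mathbb Z^d$, so $W$ is a lattice. Intersecting an invariant flag with $W$ gives a $\mathbb Z$-basis in which $Q$ is unitriangular.

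Let $\Gamma_0$ act on $\mathbb Ze_0\oplus W\oplus\mathbb Ze_\infty$ through $W$. Define

$$b_1:\ f\mapsto f+f(1)e_0\quad(f\in W),\qquad b_2:\ e_\infty\mapsto e_\infty+\phi,$$

each fixing the other two summands. Every $f\in W$ is left $K_1$-invariant, so $b_1$ commutes with $K_1$. The vector $\phi$ is fixed by $K_2$, so $b_2$ commutes with $K_2$. Since $\phi(1)=0$, the two commute with each other. This is a unitriangular representation of $\Gamma$, and $w_n$ sends $e_\infty$ to $e_\infty+\phi(v_n)e_0=e_\infty+e_0$. ∎

## 7 Incompleteness

Call a class of qcqs $\Bbbk$-schemes *rich* if at least one of the following holds:

- it contains the finite $\Bbbk$-schemes;
- it contains the smooth quasi-projective $\Bbbk$-varieties;
- it contains the smooth projective $\Bbbk$-varieties, and $\operatorname{char}\Bbbk=0$.

For instance, the affine, the projective, the Noetherian and all qcqs $\Bbbk$-schemes form rich classes. Theorems 4.4, 5.1 and 5.2 combine into the following.

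**Theorem 7.1.** *Let $w$ be a word in a finitely presented group. The equation $E(w)$ is valid for a rich class of $\Bbbk$-schemes if and only if $w$ is invisible over $\Bbbk$.*

**Example 7.2.** The group $A_5=\langle a,b\mid a^2,b^3,(ab)^5\rangle$ has no non-trivial nilpotent quotient. So $E(a)$ holds for all qcqs schemes over all fields. By Proposition 5.3 it is not formal. Nor does it follow from any further axioms that hold for representations of finite groupoids.

We can now state the main theorem.

**Theorem 7.3.** *There are a finite category $\mathcal B$ with four objects and a computable sequence of equations $E_n$ over $\mathcal B$, all between the same two types, with the following property. For every field $\Bbbk$ and every rich class $\mathcal S$ of $\Bbbk$-schemes,*

$$E_n\text{ is valid for }\mathcal S\iff n\text{ is not rejected.}$$

*Consequently, the set of equations over $\mathcal B$ that are valid for $\mathcal S$ is $\Pi^0_1$-hard. It is neither decidable nor recursively enumerable.*

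*Proof.* Take $\Gamma$ and $w_n$ from Proposition 6.1, and put $\mathcal B=\mathcal B_\Gamma$ and $E_n=E(w_n)$. If $n$ is not rejected, then $w_n$ is invisible over $\Bbbk$, because unitriangular groups are nilpotent. If $n$ is rejected, then the representation in part 3, tensored with $\Bbbk$, shows that it is not invisible. Now apply Theorem 7.1. The set of $n$ that are not rejected is $\Pi^0_1$-complete. ∎

Call a calculus *effective* if the equations over $\mathcal B$ that it proves are recursively enumerable. This includes any layered monoidal theory with recursively enumerable rules, generators and equations, together with a computable translation of our terms into its terms or 2-terms.

**Corollary 7.4.** *No effective calculus is both sound and complete for a rich class of schemes.*

**Corollary 7.5.** *There is an equation over $\mathcal B$ that holds for all smooth projective complex varieties if and only if ZFC is consistent.*

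*Proof.* Take $E_n$ for a machine that searches for a contradiction in ZFC and rejects on finding one. ∎

**Remark 7.6.** Corollary 7.4 also holds for finite groupoids. If $n$ is accepted, then $E_n$ is formal by Proposition 3.4. If $n$ is rejected, then $E_n$ fails for finite groupoids, by Proposition 5.3 applied to the representation of Proposition 6.1 modulo $2$. The accepted and the rejected $n$ are recursively inseparable, so validity for finite groupoids is undecidable. Failure is recursively enumerable, by a search through finite diagrams, so validity is not.

## 8 Discussion and future work

The projection formula makes derived intersections behave like spaces of paths. On schemes the resulting holonomy is always unipotent, and every unitriangular holonomy occurs. An equation can therefore hold as the sum of infinitely many formal identities, which is why no effective axiomatisation exists.

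### 8.1 Related work

**Coherence theorems.** Reich [22] proves uniqueness for large classes of maps built from $f^*$ and $f_*$. Malkiewich and Ponto [18] prove coherence for certain diagrams in indexed symmetric monoidal categories. Theorem 7.3 limits how far such results can be extended. It is compatible with the completeness theorems of [17], which quantify over all abstract models.

**Ponto–Shulman diagrams.** The indexed categories of [21] have left adjoints satisfying the projection formula, so their fibrewise opposites are systems. However their diagrams are presented as an effective layered theory, Remark 7.6 shows that the presentation cannot be both sound and complete for representations of finite groupoids.

**Free adjoints.** Dawson, Paré and Pronk [9] showed that freely adjoining adjoints can produce an undecidable word problem; see also Clarke, Scherer and Zeilberger [8]. That result concerns provable equality, which is recursively enumerable. Theorem 7.3 concerns truth in geometry.

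**Derived loops.** The Hopf structure on $o^*o_*I$ that underlies Lemma 4.2 is familiar from Ayoub [3] and from Hopf monads [7]. A closely related isomorphism is used in [1]. That derived loop groups of schemes are infinitesimal is a theme of Kapranov [12] and of Ben-Zvi and Nadler [5]. The interval in Theorem 5.1 is a non-split excess intersection of the kind studied by Arinkin, Căldăraru and Hablicsek [2].

### 8.2 Further developments

**Smaller shapes.** The category $\mathcal B$ has many parallel arrows. Our theorem does not settle the case of a single map, which is the setting of [10], or the case where the shape is a poset.

**Mixed characteristic.** Lemma 4.1 uses a ground field. We do not know whether every word that dies in all nilpotent quotients gives an equation valid for all qcqs schemes over $\mathbb Z$.

**Other sheaf theories.** Our countermodels on schemes rely on the higher Tor sheaves of intersections. The method does not apply as it stands to constructible sheaves.
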